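\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\title{A short proof of orbital stability for the quintic focusing NLS--Szeg\H{o} equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}\quad We give an elementary proof of Sun's theorem that the ground state traveling waves of
\[
i\partial_t u+\partial_x^2u+\Pi(|u|^4u)=0,\qquad (t,x)\in\R\times\R,
\]
are orbitally stable with scaling in $H^1_+$, for every parameter $\gamma\geq0$ and with the same range of scales. The main step is the compactness of minimizing sequences $(f_n)$ of a Gagliardo--Nirenberg functional. We apply the sharp inequality to $f_n+sU$, where $U$ is the weak limit, and differentiate at $s=0$. Strong convergence then follows from Euler's identity for homogeneous functions. No profile decomposition, Brezis--Lieb lemma or other splitting of the sequence is used. We also show that the scaling can be removed for all but countably many $\gamma$.

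\textbf{Keywords}\quad NLS--Szeg\H{o} equation, ground states, minimizing sequences, orbital stability

\tableofcontents

\section{Introduction}

This paper concerns the focusing quintic NLS--Szeg\H{o} equation
\begin{equation}\label{eq}
i\partial_tu+\partial_x^2u=-\Pi(|u|^4u),\qquad (t,x)\in\R\times\R,\qquad u(0,\cdot)=u_0 .
\end{equation}
Here $\Pi$ is the orthogonal projector of $L^2(\R)$ onto the functions whose Fourier transform is supported in $[0,+\infty)$, and $u_0\in H^1_+=\Pi(H^1(\R))$. With $D=-i\partial_x$, we write
\[
A(f)=\|\partial_xf\|_{L^2}^2,\qquad P(f)=\||D|^{\frac12}f\|_{L^2}^2,\qquad M(f)=\|f\|_{L^2}^2,\qquad \|f\|_{H^1}^2=A(f)+M(f).
\]
The Sobolev inequality, followed by H\"older's inequality in the Fourier variable, gives
\begin{equation}\label{sob}
\|f\|_{L^6}^6\leq S^6P(f)^2M(f),\quad\forall f\in H^1_+,\qquad\text{where}\quad S:=\sup_{f\in H^1_+\setminus\{0\}}\frac{\|f\|_{L^6}}{\||D|^{\frac13}f\|_{L^2}}<+\infty .
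\end{equation}
The nonlinearity of \eqref{eq} is Lipschitz on bounded subsets of $H^1_+$, so the Cauchy problem is locally well-posed. The flow conserves the mass $M$, the energy $E(u)=\frac12A(u)-\frac16\|u\|_{L^6}^6$ and the momentum $\langle Du,u\rangle_{L^2}$, which equals $P(u)$ on $H^1_+$. By \eqref{sob}, every solution is therefore bounded in $H^1$ and global, as observed in Sun \cite{Sun}. Without the projector, solutions starting arbitrarily close to the ground state may blow up (Weinstein \cite{We}).

The traveling waves studied in \cite{Sun} come from the following variational problem. For real numbers $m\geq2$ and $\gamma\geq0$, set
\[
I_m^{(\gamma)}(f)=\frac{A(f)^{\frac m2}M(f)^{\frac m2+1}+\gamma P(f)^mM(f)}{\|f\|_{L^{2m+2}}^{2m+2}},\qquad J_m^{(\gamma)}=\inf_{f\in H^1_+\setminus\{0\}}I_m^{(\gamma)}(f).
\]
We have $J_m^{(\gamma)}\geq1$, because $\|f\|_{L^\infty}^4\leq A(f)M(f)$. Let $G_m^{(\gamma)}$ be the set of minimizers, and let
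\[
G_m^{(\gamma)}(a,b)=\{f\in G_m^{(\gamma)}:\|f\|_{L^2}=a,\ \|f\|_{L^{2m+2}}=b\},\qquad a,b>0 .
\]

\begin{thm}\label{compact}
Let $m\geq2$ and $\gamma\geq0$. Let $(f_n)$ be a bounded sequence in $H^1_+$ such that $\liminf_n\|f_n\|_{L^{2m+2}}>0$ and $I_m^{(\gamma)}(f_n)\to J_m^{(\gamma)}$. Then there are $U\in G_m^{(\gamma)}$ and real numbers $x_n$ such that, along a subsequence,
\[
\|f_n-U(\cdot-x_n)\|_{H^1}\to0 .
\]
\end{thm}

A minimizing sequence with $\|f_n\|_{L^2}=\|f_n\|_{L^{2m+2}}=1$ is bounded, since $A(f_n)^{\frac m2}\leq I_m^{(\gamma)}(f_n)$. For such a sequence $U\in G_m^{(\gamma)}(1,1)$, and we recover \cite[Theorem 1.4]{Sun}. As $I_m^{(\gamma)}$ is invariant under $f\mapsto\lambda f(\mu\,\cdot)$ for $\lambda,\mu>0$, none of the sets $G_m^{(\gamma)}(a,b)$ is empty.

Now take $m=2$ and put $a_\gamma=(3J_2^{(\gamma)})^{\frac14}$. A \emph{ground state} is a minimizer $Q$ with $\|Q\|_{L^2}=a_\gamma$. Its Euler--Lagrange equation is
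\[
\partial_x^2Q+\Pi(|Q|^4Q)=\omega Q+cDQ,\qquad \omega=\frac{2A(Q)}{M(Q)}+\frac{\gamma P(Q)^2}{M(Q)^2},\qquad c=\frac{2\gamma P(Q)}{M(Q)},
\]
which says that $e^{i\omega t}Q(x+ct)$ solves \eqref{eq}. Our goal is a short proof of the main theorem of \cite{Sun}, the orbital stability with scaling of these waves. All distances are taken in $H^1$.

\begin{thm}[{Sun \cite[Theorem 1.6]{Sun}}]\label{main}
Let $\gamma\geq0$ and $C(\gamma)=S\big(J_2^{(\gamma)}/(1+\gamma)\big)^{\frac16}$. Given $b,\epsilon>0$, there is $\delta>0$ such that every solution $u\in C(\R;H^1_+)$ of \eqref{eq} with $\operatorname{dist}\big(u_0,G_2^{(\gamma)}(a_\gamma,b)\big)<\delta$ satisfies
\begin{equation}\label{stab}
\sup_{t\in\R}\ \operatorname{dist}\Big(u(t),\bigcup_{C(\gamma)^{-1}\leq\theta\leq C(\gamma)}G_2^{(\gamma)}(a_\gamma,\theta b)\Big)<\epsilon .
\end{equation}
\end{thm}

The difficulty of theorem \ref{main} lies in theorem \ref{compact}. Sun derives the latter from the profile decomposition of G\'erard \cite{Ge} and Hmidi--Keraani \cite{HK}, by extracting infinitely many profiles and showing that only one survives. The shortest alternative we know of is to adapt the method of Lieb \cite{Li}, which Bellazzini--Frank--Visciglia \cite{BFV} apply to Gagliardo--Nirenberg inequalities (see Sabin \cite{Sa} for a survey). There one finds a weak limit $U\neq0$ and splits every norm between $U$ and $f_n-U$, using the Brezis--Lieb lemma \cite{BL83}. One then estimates both pieces and excludes dichotomy by a strict superadditivity inequality.

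In our proof the remainder $f_n-U$ never appears. The nonlinear term is handled by dominated convergence and the fact that a convex function lies above its tangents. A single identity, formula \eqref{key}, then shows both that $U$ is a minimizer and that the convergence is strong.

The idea of adding a fixed function to a minimizing sequence before passing to the limit goes back at least to Brezis--Lieb \cite{BL84}; see also Mederski--Szulkin \cite[Section 5]{MS}. Testing a limit equation against the weak limit is also familiar for Palais--Smale sequences, which are usually produced by Ekeland's principle \cite{Ek}. What we add is that one variation, in the direction $U$, already settles the present problem, because the numerator of $I_m^{(\gamma)}$ is a homogeneous function of $(A,P,M)$ with nondecreasing partial derivatives. The passage from compactness to stability follows the scheme of Cazenave--Lions \cite{CL} and uses Sun's bounds on the $L^6$ norm. We merge these bounds into one inequality and dispense with rescaling the solutions.

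We add two consequences, neither of which is needed for theorem \ref{main}.

\begin{cor}\label{noscale}
For $\gamma=2$, and for every $\gamma>0$ outside an at most countable set, theorem \ref{main} holds with the union in \eqref{stab} replaced by $G_2^{(\gamma)}(a_\gamma,b)$.
\end{cor}

The case $\gamma=2$ is \cite[Theorem 1.8]{Sun}. For the other values, the proof does not require a classification of the ground states. We do not know whether the exceptional set is empty.

\begin{cor}[{Sun \cite[Corollary 1.10]{Sun}}]\label{scat}
Equation \eqref{eq} has a solution $u\in C(\R;H^1_+)$ with $\|u_0\|_{L^2}<a_0$ that scatters in neither time direction: $e^{-it\partial_x^2}u(t)$ has no limit in $L^2$ as $t\to+\infty$, and none as $t\to-\infty$.
\end{cor}

Theorem \ref{compact} is proved in section \ref{sec2} and theorem \ref{main} in subsection \ref{sec31}. Subsection \ref{sec32} and the appendix contain the proofs of the two corollaries.

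\section{Variation along the weak limit}\label{sec2}

Fix $m\geq2$ and $\gamma\geq0$. We abbreviate $J=J_m^{(\gamma)}$, $N(f)=\|f\|_{L^{2m+2}}^{2m+2}$ and $q(f)=(A(f),P(f),M(f))$. The function
\[
\Phi(A,P,M)=A^{\frac m2}M^{\frac m2+1}+\gamma P^mM
\]
is continuous on $[0,+\infty)^3$, smooth on $(0,+\infty)^3$ and homogeneous of degree $m+1$. By the definition of $J$,
\begin{equation}\label{deficit}
\Delta(f):=\Phi(q(f))-JN(f)\geq0,\qquad\forall f\in H^1_+,
\end{equation}
and the minimizers are the functions $f\neq0$ with $\Delta(f)=0$.

\begin{proof}[Proof of theorem \ref{compact}]
Each $f_n$ is continuous and tends to $0$ at infinity, so after a translation we have $|f_n(0)|=\|f_n\|_{L^\infty}$. Along a subsequence, $f_n\rightharpoonup U$ in $H^1_+$ and $q(f_n)\to X\in\R^3$. Then $JN(f_n)\to\Phi(X)$, as the sequence is minimizing. Point evaluations are continuous on $H^1$, so $f_n\to U$ pointwise, and the bound $N(f_n)\leq|f_n(0)|^{2m}M(f_n)$ shows that $U(0)\neq0$. By weak lower semicontinuity, $Y:=q(U)$ satisfies
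\begin{equation}\label{order}
0<Y_j\leq X_j,\qquad j=1,2,3 .
\end{equation}

Let $s\in\R$. Expanding the three quadratic forms, we get $q(f_n+sU)\to X+(2s+s^2)Y$. The convexity of $z\mapsto|z|^{2m+2}$ on $\mathbb{C}$ gives
\[
N(f_n+sU)\geq N(f_n)+(2m+2)\,s\operatorname{Re}\langle f_n,|f_n|^{2m}U\rangle_{L^2}.
\]
The scalar product tends to $N(U)$, because $f_n\rightharpoonup U$ in $L^2$ while $|f_n|^{2m}U\to|U|^{2m}U$ in $L^2$ by dominated convergence. Hence the inequality $\Delta(f_n+sU)\geq0$ yields in the limit
\[
\Phi\big(X+(2s+s^2)Y\big)\geq\Phi(X)+(2m+2)\,sJN(U),\qquad\forall s\in\R .
\]
The two sides agree at $s=0$, so their derivatives agree there: $\nabla\Phi(X)\cdot Y=(m+1)JN(U)$. Subtracting Euler's identity $\nabla\Phi(Y)\cdot Y=(m+1)\Phi(Y)$, we obtain
\begin{equation}\label{key}
\sum_{j=1}^3\big(\partial_j\Phi(X)-\partial_j\Phi(Y)\big)Y_j+(m+1)\Delta(U)=0 .
\end{equation}

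Since $m\geq2$, each component of
\[
\nabla\Phi=\Big(\tfrac m2A^{\frac m2-1}M^{\frac m2+1},\quad \gamma mP^{m-1}M,\quad (\tfrac m2+1)(AM)^{\frac m2}+\gamma P^m\Big)
\]
is nondecreasing in each variable. By \eqref{deficit} and \eqref{order}, the four terms of \eqref{key} are nonnegative, so they all vanish. From $\Delta(U)=0$ we get $U\in G_m^{(\gamma)}$. From $\partial_3\Phi(X)=\partial_3\Phi(Y)$ and \eqref{order} we get $X_1=Y_1$ and $X_3=Y_3$. Thus $\|f_n\|_{H^1}\to\|U\|_{H^1}$, and $f_n\to U$ strongly in $H^1$.
\end{proof}

\begin{rem}
The only property of $H^1_+$ used here is that it is a closed, translation invariant subspace of $H^1(\R)$. The proof therefore also covers the problem posed on all of $H^1(\R)$, as in \cite[Remark 1.5]{Sun}.
\end{rem}

\section{Orbital stability of the ground state traveling waves}

From here on $m=2$. We keep the notation of section \ref{sec2} and introduce the conserved quantity $W=P^2M$, so that $\Delta=AM^2+\gamma W-JN$.

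\subsection{Proof of theorem \ref{main}}\label{sec31}

\begin{proof}
Let $f$ and $g$ be the values of one solution of \eqref{eq} at any two times. Since $A=2E+\frac13N$ and $E,M,W$ are conserved,
\begin{equation}\label{drift}
\Delta(f)-\Delta(g)=\Big(\frac{M(g)^2}{3}-J\Big)\big(N(f)-N(g)\big).
\end{equation}
The Cauchy--Schwarz inequality $P^2\leq AM$ gives $(1+\gamma)W\leq JN+\Delta$. Together with \eqref{sob}, this yields
\begin{equation}\label{compare}
N(f)\leq S^6W(f)=S^6W(g)\leq C(\gamma)^6\Big(N(g)+\frac{\Delta(g)}{J}\Big).
\end{equation}

Suppose that the theorem fails for some $b,\epsilon>0$. Then there are solutions $u^n$ and times $t_n$ such that the distance from $g_n:=u^n(0)$ to $G_2^{(\gamma)}(a_\gamma,b)$ tends to $0$, while $f_n:=u^n(t_n)$ stays at distance at least $\epsilon/2$ from the union in \eqref{stab}. The set $G_2^{(\gamma)}(a_\gamma,b)$ is bounded in $H^1$, as $Aa_\gamma^4\leq Jb^6$ on it, and $M,N,\Delta$ are Lipschitz on bounded sets. So $(g_n)$ is bounded and
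\[
M(g_n)^2\to3J,\qquad N(g_n)\to b^6,\qquad\Delta(g_n)\to0 .
\]
By \eqref{compare}, $\limsup_nN(f_n)\leq C(\gamma)^6b^6$. It follows that $A(f_n)=2E(g_n)+\frac13N(f_n)$ is bounded and, by \eqref{drift}, that $\Delta(f_n)\to0$. Using \eqref{compare} with the two times exchanged, we then find $\liminf_nN(f_n)\geq C(\gamma)^{-6}b^6$.

Thus $(f_n)$ is bounded in $H^1$ and $I_2^{(\gamma)}(f_n)=J+\Delta(f_n)/N(f_n)\to J$. Theorem \ref{compact} gives $U\in G_2^{(\gamma)}$ with $\|f_n-U(\cdot-x_n)\|_{H^1}\to0$ along a subsequence. We have $\|U\|_{L^2}=a_\gamma$ and $\|U\|_{L^6}=\theta b$ with $C(\gamma)^{-1}\leq\theta\leq C(\gamma)$. Hence all translates of $U$ belong to the union in \eqref{stab}, which contradicts the choice of $f_n$.
\end{proof}

\subsection{Values of $\gamma$ for which no scaling is needed}\label{sec32}

\begin{proof}[Proof of corollary \ref{noscale}]
It is enough to show that $W/N$ takes a single value $\kappa$ on $G_2^{(\gamma)}$. Indeed, $\kappa>0$, and the function $U$ constructed above then satisfies
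\[
\kappa\theta^6b^6=W(U)=\lim_nW(f_n)=\lim_nW(g_n)=\kappa b^6 .
\]
So $\theta=1$, and the same contradiction is reached with $G_2^{(\gamma)}(a_\gamma,b)$ in place of the union.

The function $\gamma\mapsto J_2^{(\gamma)}$ is an infimum of affine functions. It is therefore concave, and differentiable on $(0,+\infty)$ outside an at most countable set. For $f\in G_2^{(\gamma)}$,
\[
J_2^{(\gamma')}\leq I_2^{(\gamma')}(f)=J_2^{(\gamma)}+(\gamma'-\gamma)\frac{W(f)}{N(f)},\qquad\forall\gamma'\geq0 .
\]
At a point of differentiability this forces $W(f)/N(f)=\frac{\mathrm d}{\mathrm d\gamma}J_2^{(\gamma)}$, which does not depend on $f$.

For $\gamma=2$ we recall the argument of \cite[Proposition 1.7]{Sun}, which follows Foschi \cite{Fo}, G\'erard--Grellier \cite{GG} and Pocovnicu \cite{Po}. Let $f\in H^1_+\setminus\{0\}$ and $h=\hat f$. The number $(h*h*h)(\xi)$ is an integral over a triangle of area $\xi^2/2$, so the Cauchy--Schwarz inequality gives
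\begin{align*}
N(f)=\frac{\|h*h*h\|_{L^2}^2}{(2\pi)^5}
&\leq\frac{1}{2(2\pi)^5}\int_{(0,+\infty)^3}(\eta_1+\eta_2+\eta_3)^2|h(\eta_1)h(\eta_2)h(\eta_3)|^2\,\mathrm d\eta\\
&=\frac{3}{8\pi^2}\big(A(f)M(f)^2+2W(f)\big).
\end{align*}
Equality holds exactly when $h\otimes h\otimes h$ is almost everywhere a function of $\eta_1+\eta_2+\eta_3$ on $(0,+\infty)^3$. Decaying exponentials have this property. Conversely, the property implies $h'\otimes h\otimes h=h\otimes h'\otimes h$ as distributions on $(0,+\infty)^3$. Choose $\chi\in C_c^\infty(0,+\infty)$ with $\int h\chi=1$. Testing against $\chi$ in each of the last two variables gives $h'=-(\int h\chi')\,h$ on $(0,+\infty)$. So $h$ is an exponential, and it decays because $h\in L^2$. Consequently
\[
G_2^{(2)}=\Big\{x\mapsto\frac{\alpha}{x-p}:\ \alpha\in\mathbb{C}\setminus\{0\},\ \operatorname{Im}p<0\Big\}.
\]
The ratio $W/N$ is invariant under translations, dilations and multiplication by nonzero constants, so it is constant on this set.
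\end{proof}

\section{Appendix: the scattering threshold}

\begin{proof}[Proof of corollary \ref{scat}]
Take $Q\in G_2^{(0)}(a_0,1)$ and $u_0=\lambda Q$, with $\lambda<1$ close to $1$. Since $N\leq AM^2$, we have $\|\cdot\|_{L^6}\leq\|\cdot\|_{H^1}$. Theorem \ref{main} with $\gamma=0$, $b=1$ and $\epsilon=\frac{1}{2C(0)}$ therefore gives $\|u(t)\|_{L^6}\geq\frac1{2C(0)}$ for all $t$.

Assume that $e^{-it\partial_x^2}u(t)\to v$ in $L^2$ as $t\to+\infty$ or as $t\to-\infty$. As $u$ is bounded in $H^1$, we have $v\in H^1$, and the inequality $N\leq AM^2$ shows that $u(t)-e^{it\partial_x^2}v\to0$ in $L^6$. Moreover $e^{it\partial_x^2}v\to0$ in $L^6$: this follows from the dispersive estimate if $v$ is a Schwartz function, and from density in $H^1$ in general. Hence $\|u(t)\|_{L^6}\to0$, a contradiction.
\end{proof}

\end{document}
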